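# A lower bound on the entropy produced in tilted Lemaître–Tolman–Bondi and other shearing spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect fluid spacetime, described from a tilted congruence, has a viscous and heat conducting source. For radial tilts of Lemaître–Tolman–Bondi (LTB) and Szekeres dust it has been argued that this source produces entropy. We prove that the amount produced cannot be made small by any choice of congruence. In every perfect fluid spacetime with shear it exceeds an explicit positive number, which depends only on the geometry and on one-sided bounds for the transport coefficients. No symmetry is assumed, and the tilt may have any direction and size. The result holds in Eckart's theory and, when the rates of change of the thermodynamic state are bounded, in the Israel–Stewart theory. For weakly inhomogeneous LTB shells we find the least thermal entropy production to leading order, including its coefficient: it is a weighted variance of the local Hubble rate. We also construct geodesic tilted fluids that produce entropy.

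## I. Introduction

The metric fixes the energy–momentum tensor, but not the four-velocity with respect to which that tensor is split. The same spacetime may therefore be generated by a perfect fluid and by a dissipative fluid in relative motion [1, 2]. The standard example is the flat Friedmann–Robertson–Walker (FRW) model, which Coley and Tupper realized as a tilted viscous fluid with a consistent thermodynamics [3].

Herrera, Di Prisco and Ibáñez [4] asked whether such dissipation is real in LTB spacetimes. They considered radial tilts and kept only the heat flux in the entropy balance. From the absence of conformal Killing vectors (CKV), which holds for generic LTB metrics [5], they concluded that entropy is produced. They proposed the four-acceleration of the tilted congruence as a possible cause.

The analysis was extended to Szekeres spacetimes [6] and to axially symmetric fluids [7]. It was also observed that, once a transport equation is imposed, zero entropy production forces the heat flux to vanish [8]. An interpretation through the Landauer principle was given in [9].

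These conclusions are qualitative. Since the heat flux is proportional to the tilt, one might expect the entropy production to become as small as desired for a slightly tilted observer. Our purpose is to show that this is false whenever the comoving flow has shear.

The reason lies in the anisotropic stress, which accompanies every tilt but was left out of the entropy balance in [4, 6]. This stress is quadratic in the tilt, so a slightly tilted viscous fluid must be almost shear-free. But shear cannot be removed from a finite region by an arbitrarily small boost.

The difficulty is that the shear of a boosted congruence depends nonlinearly on derivatives of the tilt, which are not controlled. We overcome it with a divergence identity in which the acceleration, expansion and vorticity of the tilted congruence all cancel. The idea of seeking a nonlinear current with such cancellations comes from the "entropies" of the eikonal equation [10]. To our knowledge, the identity and the resulting bounds are new.

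Section II gives the basic equations, Section III the identity, and Section IV the lower bound. In Section V the bound is evaluated for LTB, and in Section VI it is shown to be asymptotically attained.

## II. Tilted perfect fluid spacetimes

Let Ω be a compact spacetime region with piecewise smooth boundary. All fields are smooth on Ω, and unmarked integrals are taken over Ω with the spacetime volume element. We assume

$$T_{\alpha\beta}=\rho\,u_\alpha u_\beta+\bar p\,g_{\alpha\beta},\qquad \rho=\bar\mu+\bar p>0. \tag{1}$$

For dust, ρ is the density. The expansion and shear of $u^\alpha$ are $\bar\Theta$ and $\bar\sigma_{\alpha\beta}$.

Any other future-directed timelike congruence has four-velocity

$$V^\alpha=\gamma(u^\alpha+\omega^\alpha),\qquad u_\alpha\omega^\alpha=0,\qquad x=|\omega|^2<1,\qquad \gamma=(1-x)^{-1/2}. \tag{2}$$

Its projector, acceleration, expansion and shear are $h_{\alpha\beta}$, $a_\alpha$, $\Theta$ and $\sigma_{\alpha\beta}$. An asterisk denotes $V^\alpha\nabla_\alpha$.

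### A. The tilted variables

Put $w_\alpha=h_\alpha^\beta u_\beta=u_\alpha-\gamma V_\alpha$, so that $|w|^2=\gamma^2x$. Splitting (1) with respect to $V^\alpha$ gives the energy density, mean pressure, heat flux and anisotropic stress:

$$\mu=\rho\gamma^2-\bar p,\quad P=\bar p+\tfrac13\rho\gamma^2x,\quad q_\alpha=\rho\gamma w_\alpha,\quad \pi_{\alpha\beta}=\rho\left(w_\alpha w_\beta-\tfrac13\gamma^2x\,h_{\alpha\beta}\right). \tag{3}$$

In particular, $|q|^2=\rho^2\gamma^4x$.

### B. Transport equations

Let $n$ be the particle density and $\mathsf s(\mu,n)$ the equilibrium entropy density. Particle conservation and the Gibbs relation read

$$(nV^\alpha)_{;\alpha}=0,\qquad \frac1T=\frac{\partial\mathsf s}{\partial\mu}>0,\qquad p=T\left(\mathsf s-n\frac{\partial\mathsf s}{\partial n}\right)-\mu. \tag{4}$$

The bulk stress is $\Pi=P-p$. As in [4, 6], we omit heat–viscosity and vorticity couplings. The Israel–Stewart equations [11] are then

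$$\tau_q h_\alpha^\beta q_\beta^*+q_\alpha=-\kappa\,(h_\alpha^\beta T_{,\beta}+Ta_\alpha)-\frac{\kappa T^2}{2}\left(\frac{\tau_qV^\beta}{\kappa T^2}\right)_{;\beta}q_\alpha, \tag{5}$$

$$\tau_\Pi\Pi^*+\Pi=-\zeta\Theta-\frac{\zeta T}{2}\left(\frac{\tau_\Pi V^\beta}{\zeta T}\right)_{;\beta}\Pi, \tag{6}$$

$$\tau_\pi h_\alpha^\mu h_\beta^\nu\pi^*_{\mu\nu}+\pi_{\alpha\beta}=-2\eta\sigma_{\alpha\beta}-\eta T\left(\frac{\tau_\pi V^\mu}{2\eta T}\right)_{;\mu}\pi_{\alpha\beta}. \tag{7}$$

The coefficients κ, ζ, η are positive and may vary from point to point. The relaxation times are positive in the causal theory and zero in Eckart's theory [12]. In both theories the entropy current satisfies [11]

$$S^\alpha_{;\alpha}=\frac{|q|^2}{\kappa T^2}+\frac{|\pi|^2}{2\eta T}+\frac{\Pi^2}{\zeta T}. \tag{8}$$

We call any solution of (3)–(7) on Ω a *tilted fluid*. Its total and thermal entropy productions satisfy

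$$\Sigma=\int S^\alpha_{;\alpha}\ \ge\ \Sigma_q=\int\frac{|q|^2}{\kappa T^2}. \tag{9}$$

The thermal part is the one studied in [4, 6].

## III. An identity between the shears of two congruences

This section is purely kinematical.

### A. Kinematical quantities

Latin indices refer to an orthonormal triad $e_i$ orthogonal to $u$, and repeated indices are summed. A dot and $D_i$ denote the covariant derivatives along $u$ and $e_i$, projected orthogonally to $u$. The norm of a spatial tensor is the square root of the sum of its squared orthonormal components.

The vectors

$$E_i=e_i+\omega_iu,\qquad E_i\cdot E_j=m_{ij}\equiv\delta_{ij}-\omega_i\omega_j, \tag{10}$$

span the rest space of $V$. For any vector $Y$ we have $u\cdot\nabla_Y\omega=-\omega\cdot\nabla_Yu$, and therefore

$$E_j\cdot\nabla_YV=\gamma\left[(\nabla_Y\omega)_j+m_{jl}(\nabla_Yu)_l\right]. \tag{11}$$

For $Y=E_i$, the symmetric part of the left side is $\sigma(E_i,E_j)+\frac13\Theta m_{ij}$.

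### B. An auxiliary function

Define

$$G(x)=\sum_{\nu\ge0}c_\nu x^\nu,\qquad c_\nu=\frac{15}{(2\nu+1)(2\nu+3)(2\nu+5)},\qquad L=G+2xG_x. \tag{12}$$

The recursion $(2\nu+7)c_{\nu+1}=(2\nu+1)c_\nu$ is equivalent to

$$7G_x+2xG_{xx}=G+5xG_x+2x^2G_{xx}. \tag{13}$$

We have $c_0=1$. Telescoping gives $\sum c_\nu=5/4$ and $\sum(2\nu+1)c_\nu=5/2$, so $\sum\nu c_\nu=5/8$. Also $\nu(\nu-1)c_\nu\le15/36$ for every ν. Hence, on $0\le x<1$,

$$0\le G-1\le\frac x4,\qquad 0\le G_x\le\frac58,\qquad 0\le(1-x)G_{xx}\le\frac12,\qquad 0<L\le\frac52. \tag{14}$$

Let $Z_{ij}$ be a symmetric trace-free tensor field orthogonal to $u$. Put

$$z=Z_{ij}\omega_i\omega_j,\qquad f=\tfrac12\,z\,G(x).$$

Differentiating with respect to $\omega_i$ at fixed $Z$, we get

$$\begin{aligned}f_i&=G\,(Z\omega)_i+G_xz\,\omega_i,\\ f_{ij}&=GZ_{ij}+G_x\left[2(Z\omega)_i\omega_j+2\omega_i(Z\omega)_j+z\delta_{ij}\right]+2G_{xx}z\,\omega_i\omega_j.\end{aligned} \tag{15}$$

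The contractions $f_{ii}$ and $f_{ij}\omega_i\omega_j$ equal $z$ times the left and right sides of (13), respectively. Thus

$$f_{ij}m_{ij}=0, \tag{16}$$

which is the reason for the choice (12).

We shall also need

$$X=f-\omega_if_i=-\tfrac12Lz,\qquad X_j\equiv\frac{\partial X}{\partial\omega_j}=-\omega_if_{ij},\qquad |X|\le\tfrac54x|Z|. \tag{17}$$

Finally, let $M_{il}=f_{ij}m_{jl}$. From (15),

$$M-Z=(G-1)Z-G\,Z\omega\otimes\omega+G_x\left[2Z\omega\otimes\omega+2\omega\otimes Z\omega+z\mathbb 1\right]m+2(1-x)G_{xx}z\,\omega\otimes\omega.$$

The eigenvalues of $m$ lie in $(0,1]$, and $|z|\le x|Z|$. So (14) gives

$$|M-Z|\le\left[\tfrac14+\tfrac54+\tfrac58(4+\sqrt3)+1\right]x|Z|\le\tfrac{13}{2}x|Z|. \tag{18}$$

### C. The identity

Introduce the tensor and the current

$$F^{\alpha\beta}=\gamma^{-1}f_{ij}E_i^\alpha E_j^\beta,\qquad J^\alpha=f_ie_i^\alpha-Xu^\alpha. \tag{19}$$

Both are independent of the triad. The tensor $F$ is symmetric, orthogonal to $V$ and, by (16), trace-free. Contracting (11) for $Y=E_i$ with $f_{ij}/\gamma$ therefore removes Θ and leaves

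$$F^{\alpha\beta}\sigma_{\alpha\beta}=f_{ij}(D_i\omega_j+\omega_i\dot\omega_j)+M_{il}(D_iu_l+\omega_i\dot u_l). \tag{20}$$

On the other hand, $J^\alpha_{;\alpha}=D_if_i+f_i\dot u_i-\dot X-\bar\Theta X$. Write $(\operatorname{div}Z)_j=D_iZ_{ij}$. The chain rule gives

$$D_if_i=f_{ij}D_i\omega_j+G\,\omega\cdot\operatorname{div}Z+G_x\omega_i\omega_j\omega_lD_iZ_{jl},$$

$$-\dot X=f_{ij}\omega_i\dot\omega_j+\tfrac12L\dot Z_{ij}\omega_i\omega_j.$$

The derivatives of ω occur here in exactly the combination found in (20). Eliminating them, we obtain

$$\boxed{J^\alpha_{;\alpha}=F^{\alpha\beta}\sigma_{\alpha\beta}-Z^{\alpha\beta}\bar\sigma_{\alpha\beta}+\omega\cdot\operatorname{div}Z+\mathcal R,} \tag{21}$$

where

$$\begin{aligned}\mathcal R={}&-(M-Z)_{il}(D_iu_l+\omega_i\dot u_l)+\left[f_i-(Z\omega)_i\right]\dot u_i+(G-1)\,\omega\cdot\operatorname{div}Z\\&+G_x\omega_i\omega_j\omega_lD_iZ_{jl}+\tfrac12L(\dot Z_{ij}+\bar\Theta Z_{ij})\omega_i\omega_j.\end{aligned}$$

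The remainder contains no derivative of ω. To bound it, use (14) and (18) together with

$$|(f_i)-Z\omega|\le\tfrac78x|Z|,\qquad |\operatorname{div}Z|\le\sqrt3\,|DZ|,\qquad |\bar\Theta|\le\sqrt3\,|Du|.$$

The result is

$$|\mathcal R|\le xW,\qquad W=\tfrac54\left(|DZ|+|\dot Z|\right)+9\left(|Du|+|\dot u|\right)|Z|. \tag{22}$$

From now on $Z$ vanishes on the boundary of Ω, and we call it a *test tensor*. Then $J$ vanishes there too, and (21) integrates to

$$I\equiv\int Z^{\alpha\beta}\bar\sigma_{\alpha\beta}\le\int|\omega|\,|\operatorname{div}Z|+\int xW+\left|\int F^{\alpha\beta}\sigma_{\alpha\beta}\right|. \tag{23}$$

No boundary condition has been imposed on the tilt. Moreover, $|F|^2=\gamma^{-2}\operatorname{tr}M^2\le\gamma^{-2}|M|^2$, so that

$$|F|\le8|Z|/\gamma. \tag{24}$$

Suppose that along a sequence of congruences $|\omega|\to0$ in measure and $\int|\sigma|/\gamma\to0$. Then (23), applied to $Z$ and $-Z$, gives $I=0$ for every test tensor, and hence $\bar\sigma_{\alpha\beta}=0$. This is the precise sense in which a small boost cannot remove shear.

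## IV. How little entropy can a tilted observer detect?

We first locate the points where the tilt can vanish. At a zero of ω, both $\pi_{\alpha\beta}$ and its first derivatives vanish, so (7) gives $\sigma_{\alpha\beta}=0$. By (11), the symmetric trace-free part of $D_i\omega_j$ then equals $-\bar\sigma_{ij}$. If $\bar\sigma_{ij}\ne0$, some component of ω has a nonzero gradient, and the nearby zeros lie in a hypersurface.

Thus *in both theories, every tilted fluid has $S^\alpha_{;\alpha}>0$ at almost every point where $\bar\sigma_{\alpha\beta}\neq0$.* No genericity assumption is involved, and it does not matter whether a CKV exists.

To quantify this, fix constants $K,\eta_0>0$ and $\tau_0,N\ge0$. We call a tilted fluid *admissible* if

$$\kappa T^2\le K,\qquad \eta\ge\eta_0. \tag{25}$$

In the causal theory we put $b=\tau_\pi/2\eta$ and also require

$$\tau_\pi\le\tau_0,\qquad \tau_\pi\max\left\{|\Theta|,\ |(\ln T)^*|,\ |(\ln b)^*|,\ |(\ln(\mu+\bar p))^*|\right\}\le N. \tag{26}$$

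The last condition limits the change of the thermodynamic state to $N$ e-folds per relaxation time. Any finite $N$ is allowed.

### A. The Eckart theory

Since $E_i\cdot w=-\omega_i$, we have $F^{\alpha\beta}\pi_{\alpha\beta}=\rho Q$, where

$$Q=\gamma^{-1}f_{ij}\omega_i\omega_j=\gamma^{-1}z\sum_\nu(\nu+1)(2\nu+1)c_\nu x^\nu.$$

Each coefficient of this series is at most 1, because $15(\nu+1)\le(2\nu+3)(2\nu+5)$. The sum is therefore at most $\gamma^2$, and

$$|Q|\le\gamma x|Z|. \tag{27}$$

For $\tau_\pi=0$, equation (7) now gives

$$|F^{\alpha\beta}\sigma_{\alpha\beta}|\le\frac{\rho\gamma x|Z|}{2\eta_0}. \tag{28}$$

### B. The causal theory

For $\tau_\pi>0$, equation (7) gives

$$-F^{\alpha\beta}\sigma_{\alpha\beta}=\frac{\rho Q}{2\eta}+\frac{b\rho Q}{2}\left[\Theta+\left(\ln\frac bT\right)^*\right]+b\,F^{\alpha\beta}\pi^*_{\alpha\beta}. \tag{29}$$

The last term contains the acceleration, for which we have no bound. We show that it enters only through the derivative $X^*$.

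The tensor $F$ annihilates both $h_{\alpha\beta}$ and $h^*_{\alpha\beta}$. Therefore

$$F^{\alpha\beta}\pi^*_{\alpha\beta}=\rho^*Q+2\rho\gamma^{-1}X_j\,E_j\cdot w^*.$$

From $w=u-\gamma V$ and (11) with $Y=V$,

$$E_j\cdot w^*=u_j^*-\gamma^2(\omega_j^*+m_{jl}u_l^*)=-\gamma^2\left[\omega_j^*+(x\delta_{jl}-\omega_j\omega_l)u_l^*\right].$$

By (17), $X_j\omega_j^*=X^*+\frac12LZ^*_{ij}\omega_i\omega_j$. Also, $X_j+L(Z\omega)_j$ is parallel to $\omega_j$, so it is annihilated by $x\delta_{jl}-\omega_j\omega_l$. It follows that

$$F^{\alpha\beta}\pi^*_{\alpha\beta}=\rho^*Q-2\rho\gamma X^*+\mathcal R_1, \tag{30}$$

$$\mathcal R_1=-\rho\gamma L\left[Z^*_{ij}\omega_i\omega_j-2(Z\omega)_j(x\delta_{jl}-\omega_j\omega_l)u_l^*\right].$$

Here $Z^*_{ij}=\gamma(\dot Z_{ij}+\omega_lD_lZ_{ij})$, and likewise for $u_l^*$ and $\rho^*$. Hence

$$|\mathcal R_1|\le2\rho\gamma^2xW,\qquad |(\ln\rho)^*|\le\gamma d,\qquad d\equiv\frac{|\dot\rho|+|D\rho|}{\rho}.$$

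We integrate the term in $X^*$ by parts. Since $X$ vanishes on the boundary and $(\rho\gamma)^2=\rho(\mu+\bar p)$,

$$-2\int b\rho\gamma X^*=2\int b\rho\gamma X\left[\Theta+(\ln b)^*+\tfrac12(\ln(\mu+\bar p))^*+\tfrac12(\ln\rho)^*\right]. \tag{31}$$

Now apply (17), (26), (27) and $\gamma\ge1$. In units of $\rho\gamma^2x/2\eta$, the integrands have the following bounds.

| Term | Bound |
|---|---|
| First term on the right of (29) | $\lvert Z\rvert$ |
| Second term on the right of (29) | $\frac32N\lvert Z\rvert$ |
| $b\rho^*Q$ | $\tau_0d\lvert Z\rvert$ |
| $b\mathcal R_1$ | $2\tau_0W$ |
| Right side of (31) | $\left(\frac{25}4N+\frac54\tau_0d\right)\lvert Z\rvert$ |

Adding them,

$$\left|\int F^{\alpha\beta}\sigma_{\alpha\beta}\right|\le\int\frac{\rho\gamma^2x}{2\eta_0}\Big[(1+8N)|Z|+\tau_0(2W+3d|Z|)\Big]. \tag{32}$$

By (28), this also holds for Eckart fluids, for which one may put $N=\tau_0=0$.

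### C. The lower bound

Define

$$A=\int\frac{|\operatorname{div}Z|^2}{\rho^2},\qquad \Lambda=\max_\Omega\left[\frac W{\rho^2}+\frac{(1+8N)|Z|+\tau_0(2W+3d|Z|)}{2\eta_0\rho}\right]. \tag{33}$$

These numbers do not depend on the tilted fluid. Let $\mathcal Q=\int|q|^2=\int\rho^2\gamma^4x$, and suppose $I>0$. From (23), (32) and the Cauchy–Schwarz inequality,

$$I\le\sqrt{A\mathcal Q}+\Lambda\mathcal Q\le\frac I2+\left(\frac A{2I}+\Lambda\right)\mathcal Q.$$

Solving for $\mathcal Q$ and using (25), we arrive at the main result.

**Theorem 1.** *In any spacetime of the form (1), every admissible tilted fluid on Ω satisfies*

$$\boxed{\Sigma\ \ge\ \Sigma_q\ \ge\ \frac1K\int|q|^2\ \ge\ \frac{I^2}{K\,(A+2\Lambda I)}} \tag{34}$$

*for every test tensor with $I>0$. If $\bar\sigma_{\alpha\beta}$ does not vanish identically on Ω, the entropy production therefore has a positive lower bound. This bound is independent of the congruence, the temperature field, the equation of state and the bulk viscosity.*

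For the second assertion, take $Z_{\alpha\beta}$ to be $\bar\sigma_{\alpha\beta}$ times a nonnegative bump function centred at an interior point where the shear is nonzero.

### D. Stresses that are only partly viscous

For the Szekeres boosts of [6], $\pi_{\alpha\beta}$ is not proportional to $\sigma_{\alpha\beta}$, so only part of the stress can be of Navier–Stokes type. There is a version of (34) that does not use (7) at all.

For an arbitrary congruence, consider the Navier–Stokes–Fourier dissipation

$$\Sigma'=\Sigma_q+\int\frac{2\eta|\sigma|^2}{T},$$

and assume $\kappa T^2\le K$ and $\eta/T\ge\lambda>0$. Put

$$A'=KA+\frac{32}{\lambda}\int|Z|^2,\qquad \Lambda_0=\max_\Omega \frac W{\rho^2}.$$

Equations (23) and (24), with Cauchy–Schwarz, give $I\le\sqrt{A'\Sigma'}+K\Lambda_0\Sigma'$. Hence, for $I>0$,

$$\Sigma'\ge\frac{I^2}{A'+2K\Lambda_0I}. \tag{35}$$

## V. The bound in terms of the LTB inhomogeneity

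Consider LTB dust,

$$ds^2=-dt^2+B^2dr^2+R^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad B=\frac{R'}{\sqrt{1+k(r)}}.$$

Let Ω be a shell $t_1\le t\le t_2$, $r_1\le r\le r_2$, on which $R$, $B$ and ρ are positive. With $e$ the unit radial vector and $H=\dot R/R$,

$$\bar\sigma_{ij}=\bar\sigma\left(e\otimes e-\tfrac13\mathbb 1\right)_{ij},\qquad \bar\sigma=\frac{\dot B}B-\frac{\dot R}R=\frac RB\,U',\qquad U=\int_{r_1}^r\frac{H'\,dr}{\sqrt{1+k}}. \tag{36}$$

At each time, let $\delta U$ be $U$ minus its radial mean with weight $\rho^2BR^4$. For $k=0$, this is the deviation of the local Hubble rate from its mean. Define

$$\mathcal G=\frac1K\int\rho^2R^2\,(\delta U)^2. \tag{37}$$

Choose $\chi(t)\in[0,1]$ vanishing at $t_1$ and $t_2$, and set

$$Z=\frac{3\chi y}{2R^3}\left(e\otimes e-\tfrac13\mathbb 1\right),\qquad y=-\int_{r_1}^r\rho^2BR^4\,\delta U\,dr.$$

By the definition of $\delta U$, the function $y$ vanishes at both $r_1$ and $r_2$. So $Z$ is a test tensor. Its divergence is $\chi y'e/(BR^3)$. An integration by parts in $r$ gives

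$$I=4\pi\iint\chi\,y\,U'\,dr\,dt=\int\chi\rho^2R^2(\delta U)^2,\qquad A=\int\chi^2\rho^2R^2(\delta U)^2\le I.$$

Theorem 1 then yields

$$\Sigma_q\ge\frac1{K(1+2\Lambda)}\int\chi\,\rho^2R^2(\delta U)^2. \tag{38}$$

This holds for inhomogeneities of any amplitude and for all tilts, radial or not.

## VI. On the optimality of the bound

Consider a family of LTB metrics, smooth in $(\varepsilon,t,r)$ on a neighbourhood of the shell, which reduces to expanding FRW dust at $\varepsilon=0$. We let $\varepsilon\downarrow0$ with $K,\eta_0,\tau_0,N$ fixed.

Then $\delta U$ and its derivatives are $O(\varepsilon)$. Take $\chi=1$ except within $\sqrt\varepsilon$ of $t_1$ and $t_2$, with $\dot\chi=O(\varepsilon^{-1/2})$. This gives $\Lambda=O(\varepsilon^{1/2})$, and (38) becomes

$$\Sigma_q\ge\mathcal G-O(\varepsilon^{5/2}). \tag{39}$$

We now construct exact solutions of Eckart's equations that attain the leading term.

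### A. The thermal entropy production

Take a radial tilt $\omega=\tanh\varphi$, and write $\psi^\dagger=\sinh\varphi\,\dot\psi+\cosh\varphi\,\psi'/B$ for any scalar ψ. The acceleration and shear scalars, computed in [4], become

$$a=\cosh\varphi\,\dot\varphi+\frac{\sinh\varphi}{B}(\varphi'+\dot B),\qquad \sigma=\varphi^\dagger+\bar\sigma\cosh\varphi-\frac{R'}{BR}\sinh\varphi.$$

With $\mu=\rho\cosh^2\varphi$, equations (5)–(7) reduce to

$$\mu\omega=\kappa(T^\dagger+Ta),\qquad p-\tfrac13\mu\omega^2=\zeta\Theta,\qquad \rho\sinh^2\varphi=-2\eta\sigma. \tag{40}$$

*The tilt.* Set $\eta=\eta_0$. The last equation of (40) reads

$$\varphi'+B\tanh\varphi\;\dot\varphi=-RU'+\frac{R'}R\tanh\varphi-\frac{B\rho}{2\eta_0}\sinh\varphi\tanh\varphi. \tag{41}$$

Prescribe $\varphi=-R\,\delta U$ on $r=r_1$, and integrate along the characteristics $dt/dr=B\tanh\varphi$. At $\varepsilon=0$ the solution is zero and the characteristics are the lines of constant $t$. By smooth dependence on parameters, for small ε they still foliate a neighbourhood of the shell, and φ is smooth in $(\varepsilon,t,r)$.

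Thus $\varphi=O(\varepsilon)$ together with its derivatives. Equation (41) gives $(\varphi/R)'=-U'+O(\varepsilon^2)$, so

$$\varphi=-R\,\delta U+O(\varepsilon^2). \tag{42}$$

*The temperature.* Set $\kappa=K/T^2$. For $\vartheta=1/T$, the first equation of (40) is linear:

$$\vartheta^\dagger-a\vartheta=-\mu\omega/K. \tag{43}$$

It has the same characteristics as (41). Fixing units, we take $\vartheta=\rho^{-1/4}$ on $r=r_1$. Then $\vartheta=\mu^{-1/4}+O(\varepsilon)>0$.

*The equation of state.* Solve $(nV^\alpha)_{;\alpha}=0$ with $n=\rho\exp r$ at $t=t_1$. At $\varepsilon=0$ we have $(\mu,n)=(\rho(t),\rho(t)\exp r)$ and $\dot\rho<0$. The map $(t,r)\mapsto(\mu,n)$ therefore embeds a slightly larger rectangle, and it continues to do so for small ε.

On the shell we may consequently write $\vartheta=\mu^{-1/4}+\Delta_\varepsilon(\mu,n)$. After multiplication by a fixed cutoff, $\Delta_\varepsilon$ has compact support in $\{\mu,n>0\}$ and is $O(\varepsilon)$ with its derivatives. Put

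$$\mathsf s(\mu,n)=\tfrac43\mu^{3/4}-c\,n\ln n+\int_0^\mu\Delta_\varepsilon(\tilde\mu,n)\,d\tilde\mu,$$

where $c>0$ is fixed. This function is strictly concave for small ε. Through (4) it reproduces $T$ and gives $p=\mu/3+cnT+O(\varepsilon)$.

*The bulk viscosity.* For small ε we have $\Theta>0$ and $p>\mu\omega^2/3$. The middle equation of (40) then defines a positive ζ.

All of (3)–(7) now hold exactly, and the fluid is admissible. By (42),

$$\Sigma_q=\frac1K\int\mu^2\omega^2=\mathcal G+O(\varepsilon^3). \tag{44}$$

### B. The total entropy production

In the preceding solution the bulk term of (8) is not small. A different choice makes all three terms $O(\varepsilon^2)$.

Solve (41) with $\varphi=C_1\varepsilon$ on $r=r_1$, where $C_1$ is large enough that $\omega\ge\varepsilon$ on Ω. Solve particle conservation with $\mu/n=1+C_2\varepsilon r$ at $t=t_1$. Take the strictly concave entropy density

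$$\mathsf s=n\left[\ln\mu-(1+C_3\varepsilon^2)\ln n\right],\qquad\text{so that}\qquad T=\frac\mu n,\quad p=C_3\varepsilon^2\mu.$$

The constant $C_2$ enters $T$ only through a factor $1+C_2\varepsilon r_0$, where $r_0=r+O(\varepsilon)$ is the initial radius of the flow line. Hence

$$T^\dagger+Ta=\varepsilon\,(C_2/B+\psi)+O(\varepsilon^2),$$

with a function ψ independent of $C_2$. For large $C_2$ and small ε, the first equation of (40) defines κ with $0<\kappa T^2\le K$. For large $C_3$, the second defines $\zeta>0$. The three terms of (8) are then $O(\varepsilon^2)$, $O(\varepsilon^4)$ and $O(\varepsilon^2)$.

Together with (39) and (44), this proves the following.

**Theorem 2.** *For a weakly inhomogeneous expanding LTB shell, the infima over all admissible tilted fluids, radial or not, satisfy*

$$\inf\Sigma_q=\mathcal G+O(\varepsilon^{5/2}),\qquad \mathcal G-O(\varepsilon^{5/2})\le\inf\Sigma\le O(\varepsilon^2), \tag{45}$$

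*with $\mathcal G$ given by (37).*

If the shear is nonzero at first order in ε, then $\mathcal G/\varepsilon^2$ has a positive limit. In that case (45) gives the exact leading coefficient for $\Sigma_q$ and the exact order for Σ.

### C. The hypotheses and the role of the acceleration

The same constructions show that the shear and both conditions (25) are needed for a positive lower bound on $\Sigma_q$.

First, apply Section VI B to the constant family of FRW metrics. It produces admissible fluids that are tilted everywhere and have $\Sigma\to0$.

Second, Section VI A works uniformly when $K$ is replaced by any larger constant, and φ does not change. At fixed ε we therefore have $\Sigma_q\to0$ as $K\to\infty$.

Third, take a family with $\bar\sigma<0$ on Ω. An example is $R=r(t+\varepsilon r^2)^{2/3}$ with $k=0$ and $t_1,r_1>0$. In place of (41), solve the geodesic equation $a=0$, that is,

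$$\dot\varphi+\frac{\tanh\varphi}{B}\,(\varphi'+\dot B)=0,\qquad \varphi(t_1,r)=\varphi_0>0.$$

By the method of characteristics, for small $\varphi_0$ the solution exists on a neighbourhood of Ω, is positive, and is $O(\varphi_0)$ with its derivatives. At fixed small ε we then have $\sigma=\bar\sigma+O(\varphi_0)<0$. So (40) defines a positive viscosity $\eta=O(\varphi_0^2)$.

The remaining steps of Section VI A use only the smallness of ε and φ, and they apply unchanged. We obtain tilted fluids with

$$a_\alpha=0,\qquad 0<\Sigma_q=O(\varphi_0^2).$$

Thus the lower bound on η cannot be dropped. These are also geodesic tilted congruences, whose existence was left open in [4], and they produce entropy at every point.

## VII. Conclusions

We have replaced the statement that tilted LTB and Szekeres spacetimes produce entropy by a lower bound that is uniform over all admissible congruences. It applies to every perfect fluid spacetime with shear and $\bar\mu+\bar p>0$. For weakly inhomogeneous expanding LTB shells, the least thermal production is, to leading order, the weighted variance (37).

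We close with three remarks.

- The unavoidable part of the dissipation is due to the shear of the *comoving* flow. The acceleration of the tilted flow does not enter the bound, and entropy can be produced without it.
- In the causal theory, positivity almost everywhere holds for every tilted fluid, whereas the uniform bound uses (26). We have not determined whether (26) can be removed, and we have not included heat–viscosity or vorticity couplings.
- The infima in Theorem 2 range over equations of state and transport coefficients as well as congruences, and the examples attaining the stated asymptotics are Eckart fluids. For a prescribed material, (34) remains valid but need not be attained.
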